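\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ASEP}{\textnormal{ASEP}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\rphis}[5]{\,{}_{#1}\varphi_{#2}\left(\genfrac{.}{.}{0pt}{}{#3}{#4}\,;#5\right)}

\begin{document}
\title[Orthogonal dualities of dynamic ASEP]{Orthogonal Dualities of Generalized Dynamic ASEP: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt and Wagenaar proved that generalized dynamic ASEP is dual to its mirror image, with multivariate $q$-Racah polynomials as duality functions that are orthogonal for the reversible measures. In this paper, a short proof of this theorem is given, for all values of the parameters and without quantum algebras. We show that the $q$-Krawtchouk transform carries the inner product and the Dirichlet form of generalized ASEP to those of generalized dynamic ASEP. Both facts follow from one product formula, because the discrete gradient of the generating function is a $2\times2$ determinant times the same generating function for a smaller system.
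\end{abstract}
\maketitle

\section{Introduction}
In this paper, we give an elementary proof of the main theorem of Groenevelt and Wagenaar \cite{GW}. It concerns an exclusion process on $M$ sites, with room for $N_j$ particles on site $j$, whose jump rates depend on a height function. The height is pinned either at the right or at the left end of the lattice. The theorem says that the two resulting processes are in Markov duality, that nested products of $q$-Racah polynomials are duality functions, and that these are orthogonal for the reversible measures. The other exclusion process dualities in \cite{GW} are limits of this one.

The process combines two earlier models: the dynamic ASEP of Borodin \cite{Bo}, which has $N_j=1$, and the generalized ASEP of Carinci, Giardin\`a, Redig and Sasamoto \cite{CGRS}, which has no height dependence. Borodin and Corwin \cite{BC} found a duality between the first model and standard ASEP, and orthogonal self-dualities of the second were obtained in \cite{CFG}. Dynamic higher spin models were also studied by Kuan \cite{Ku}, through fusion, and by Kuan and Zhou \cite{KZ}, through the Drinfeld twister.

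The central step in \cite{GW} is a duality between generalized ASEP and generalized dynamic ASEP, with $q$-Krawtchouk polynomials as duality functions. The only proof of it that we know is the original one, which Wagenaar \cite{Wa} later adapted to inclusion processes. It realizes the generator through the Casimir element of $\mathcal U_q(\mathfrak{sl}_2)$, and expresses the Casimir as a cubic polynomial in a twisted primitive element and a Cartan element. Three $q$-difference equations then turn the Cartan element into a nine-term operator in the dual variable, and six of the nine terms cancel in the Casimir.

Our proof uses none of this, and it never applies a generator to a $q$-Krawtchouk polynomial. A reversible generator is determined by its inner product and its Dirichlet form, so it suffices to show that the $q$-Krawtchouk transform preserves these two bilinear forms. We test them on exponential functions, whose transforms are products of linear factors. The inner product is then evaluated by Pascal's rule. Moving one particle across a bond changes only two of the linear factors, and the difference is
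\begin{equation}\label{eq:det}
(1+q^{g}y)(1-q^{-g}z)-(1-q^{-g}y)(1+q^{g}z)=(q^g+q^{-g})(y-z),
\end{equation}
where $g$ is the height at the bond. The factor $q^g+q^{-g}$ cancels against the jump rates. What is left of the Dirichlet form is the inner product again, for a system in which two capacities are lowered by one. Reversibility and orthogonality are proved along the way.

This reduction is the contribution of the paper; the other ingredients have precedents. Generating functions were used for dualities of symmetric processes by Redig and Sau \cite{RS}. The products of linear factors, their treatment by Pascal's rule, and their relation to $q$-Racah polynomials appear in the work of Rosengren \cite{Ro1,Ro2}, and \eqref{eq:det} is the kind of identity that underlies vertex-IRF transformations. To pass from the $q$-Krawtchouk duality to the $q$-Racah duality we follow \cite{GW} in using the scalar-product method of \cite{CFGGR}. This requires a known summation formula, which \cite{GW} takes from \cite{Gr}. We include a short proof, whose first step is borrowed from the proof of a related formula in \cite[Section 2]{GW2}. The only results that we use without proof are the four textbook identities \eqref{eq:binomial}--\eqref{eq:Sears}.

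\subsection{Outline of the paper}
Section \ref{sec:results} defines the processes and states the theorems. In Section \ref{sec:kraw} we prove the product formula for the $q$-Krawtchouk generating functions. Section \ref{sec:duality} compares the Dirichlet forms, which gives the duality between ASEP and dynamic ASEP. In Section \ref{sec:reversed} we deduce the $q$-Racah duality. The appendix checks that our weight function is the one in \cite{GW}.

\subsection{Preliminaries and notations}
Throughout, $q>0$, $q\ne1$ and $Q=q^2$. We write
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad \{a\}=q^a+q^{-a},\qquad
\qb Nn=\prod_{l=1}^n\frac{[N+1-l]}{[l]}.
\]
These three symbols are unchanged under $q\mapsto q^{-1}$. For a vector $x$, $|x|$ is the sum of its entries and $x^\rev$ lists the entries in the opposite order. The standard unit vectors are $\eps_1,\dots,\eps_M$.

We regard generators and functions of two states as matrices, and measures as diagonal matrices. Thus $D$ is a duality function for $L$ and $\widehat L$ when $LD=D\widehat L^{T}$, that is, $[LD(\cdot,\xi)](\eta)=[\widehat LD(\eta,\cdot)](\xi)$ for all $\eta,\xi$. A measure $\mu$ is reversible for $L$ when $\mu L=L^T\mu$. We put $\langle f_1,f_2\rangle_\mu=\sum_\eta\mu(\eta)f_1(\eta)f_2(\eta)$.

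As in \cite{GR}, $(a;p)_n=\prod_{l=0}^{n-1}(1-ap^l)$, several parameters in one symbol denote a product, and
\[
\rphis{r+1}{r}{p^{-n},a_1,\dots,a_r}{b_1,\dots,b_r}{p,z}=\sum_{l=0}^n\frac{(p^{-n},a_1,\dots,a_r;p)_l}{(p,b_1,\dots,b_r;p)_l}z^l.
\]
We need the $q$-binomial theorem \cite[(II.4)]{GR},
\begin{equation}\label{eq:binomial}
\sum_{n=0}^N\qb Nn q^{n(N-1)}z^n=(-z;Q)_N,
\end{equation}
the generating function \cite[(14.17.11)]{KLS}, valid for $x=0,\dots,N$,
\begin{equation}\label{eq:KLS}
\sum_{n=0}^N\frac{(p^{-N};p)_n}{(p;p)_n}\rphis32{p^{-n},p^{-x},cp^{x-N}}{p^{-N},0}{p,p}z^n=(cp^{-N}z;p)_x(p^{-N}z;p)_{N-x},
\end{equation}
Jackson's transformation \cite[(III.8)]{GR}, with its ${}_3\varphi_1$ written as a series in base $p^{-1}$,
\begin{equation}\label{eq:Jackson}
\rphis21{p^{-n},b}{c}{p,z}=\frac{b^n(c/b;p)_n}{(c;p)_n}\rphis32{p^n,1/b,z/p}{cp^{n-1}/b,0}{p^{-1},p^{-1}},
\end{equation}
and Sears' transformation \cite[(III.15)]{GR}, valid for $def=abcp^{1-n}$,
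\begin{equation}\label{eq:Sears}
\rphis43{p^{-n},a,b,c}{d,e,f}{p,p}=\frac{a^n(e/a,f/a;p)_n}{(e,f;p)_n}\rphis43{p^{-n},a,d/b,d/c}{d,ap^{1-n}/e,ap^{1-n}/f}{p,p}.
\end{equation}
All four are identities between rational functions, so the base may be smaller or larger than $1$.

\section{Generalized dynamic ASEP}\label{sec:results}
This section recalls the processes and the results of \cite[Section 3]{GW}, with the same normalizations. The proofs are given in Sections \ref{sec:duality} and \ref{sec:reversed}.

\subsection{The processes}
Fix positive integers $\vec N=(N_1,\dots,N_M)$ and real numbers $\la,\rho$. All processes live on $X=\prod_{j=1}^M\{0,\dots,N_j\}$, and their transitions move one particle to a neighboring site in $\{1,\dots,M\}$. A superscript $+$ on a rate refers to a jump from $j$ to $j+1$, and a superscript $-$ to a jump from $j$ to $j-1$.

Generalized ASEP, denoted by $\ASEP(q,\vec N)$, has generator $L$ with rates
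\begin{align*}
c_j^+(\eta)&=q^{-(\eta_{j+1}+N_j-\eta_j+1)}[\eta_j][N_{j+1}-\eta_{j+1}],\\
c_j^-(\eta)&=q^{\eta_{j-1}+N_j-\eta_j+1}[\eta_j][N_{j-1}-\eta_{j-1}].
\end{align*}
The two height functions are
\[
h_j^+(\xi)=\rho+\sum_{l=j}^M(2\xi_l-N_l),\qquad h_j^-(\zeta)=\la+\sum_{l=1}^j(2\zeta_l-N_l).
\]
The right version of generalized dynamic ASEP, $\ASEP_\sR(q,\vec N,\rho)$, has generator $L^\sR$ with rates
\begin{align*}
C_j^+(\xi)&=[\xi_j][N_{j+1}-\xi_{j+1}]\frac{\{h_j^+-\xi_j\}\{h_{j+1}^+-\xi_{j+1}\}}{\{h_{j+1}^+\}\{h_{j+1}^++1\}},\\
C_j^-(\xi)&=[\xi_j][N_{j-1}-\xi_{j-1}]\frac{\{h_j^++\xi_{j-1}\}\{h_{j+1}^++\xi_j\}}{\{h_j^+\}\{h_j^+-1\}}.
\end{align*}
The left version $\ASEP_\sL(q,\vec N,\la)$, with generator $L^\sL$, is the process $\zeta$ for which $\zeta^\rev$ evolves as $\ASEP_\sR(q,\vec N^\rev,\la)$. Both dynamic processes are unchanged under $q\mapsto q^{-1}$.

\subsection{Duality between ASEP and dynamic ASEP}
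Let $S_j=N_1+\dots+N_j$ and $u(\eta)=\sum_j\eta_j(N_j-2S_j)$. For integers $a,b\ge0$ define the positive 1-site weight
\begin{equation}\label{eq:W}
W_{a,b}(\rho;q)=q^{(\rho^2-h^2+N)/2}\qb Na\frac{\{h\}}{\prod_{l=-b}^{a}\{\rho+l\}},\qquad N=a+b,\quad h=\rho+a-b.
\end{equation}
One should think of $a$ as the number of particles and $b$ as the number of holes. The measures for the three processes are
\begin{gather*}
w(\eta)=q^{u(\eta)}\prod_{j=1}^M\qb{N_j}{\eta_j},\qquad
W_\sR(\xi)=\prod_{j=1}^MW_{\xi_j,N_j-\xi_j}(h^+_{j+1}(\xi);q),\\
W_\sL(\zeta)=\prod_{j=1}^MW_{\zeta_j,N_j-\zeta_j}(h^-_{j-1}(\zeta);q^{-1}).
\end{gather*}
From the $q$-Krawtchouk polynomials
\[
k(n,x;\rho,N;q)=(-1)^nq^{-n\rho+n(N-1)/2}\rphis32{Q^{-n},Q^{-x},-q^{2\rho}Q^{x-N}}{Q^{-N},0}{Q,Q}
\]
we build the nested products
\begin{align*}
K_\sR(\eta,\xi)&=q^{-u(\eta)/2}\prod_{j=1}^Mk(\eta_j,\xi_j;h^+_{j+1}(\xi),N_j;q),\\
K_\sL(\eta,\zeta)&=q^{-u(\eta)/2}\prod_{j=1}^Mk(\eta_j,\zeta_j;h^-_{j-1}(\zeta),N_j;q^{-1}).
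\end{align*}

\begin{theorem}\label{thm:K}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The measures $w$ and $W_\sR$ are reversible for $L$ and $L^\sR$, respectively.
\item $K_\sR$ is a duality function: $LK_\sR=K_\sR(L^\sR)^T$.
\item $K_\sR$ is orthogonal: $K_\sR W_\sR K_\sR^T=w^{-1}$ and $K_\sR^TwK_\sR=W_\sR^{-1}$.
\end{enumerate}
The same statements hold with $\sL$ in place of $\sR$.
\end{theorem}

\subsection{Almost self-duality}
Let $v\in\R\setminus\{0\}$. With the abbreviations
\begin{equation}\label{eq:AB}
A=-vq^{\la+\rho-N+1},\qquad \tilde A=-v^{-1}q^{\la+\rho-N+1},\qquad B=vq^{\la-\rho-N+1},
\end{equation}
the 1-site $q$-Racah duality function is, for $0\le x,y\le N$,
\begin{equation}\label{eq:r}
\begin{split}
r(y,x;\la,\rho,v,N)&=\frac{v^y(A;Q)_x(\tilde A;Q)_y(BQ^y;Q)_N}{q^{y(y+\la+\rho-N)}(BQ^{N-x};Q)_{x+y}}\\
&\quad\times\rphis43{Q^{-y},-q^{2\la}Q^{y-N},Q^{-x},-q^{2\rho}Q^{x-N}}{A,Q^{-N},\tilde A}{Q,Q}.
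\end{split}
\end{equation}
This is the explicit form given in \cite[Section 9]{GW}. Lemma \ref{lem:racah} will show that $r$ is a polynomial in $v$, so its apparent poles are removable. The main theorem concerns the doubly nested product
\[
R^v(\zeta,\xi)=\prod_{j=1}^Mr(\zeta_j,\xi_j;h^-_{j-1}(\zeta),h^+_{j+1}(\xi),v,N_j).
\]

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $R^v(\zeta,\xi)=\sum_{\eta\in X}(-v)^{|\eta|}K_\sL(\eta,\zeta)K_\sR(\eta,\xi)w(\eta)$.
\item $R^v$ is a duality function between $\ASEP_\sL(q,\vec N,\la)$ and $\ASEP_\sR(q,\vec N,\rho)$:
\[
[L^\sL R^v(\cdot,\xi)](\zeta)=[L^\sR R^v(\zeta,\cdot)](\xi).
\]
\item With respect to the reversible measures,
\begin{align*}
\sum_{\zeta\in X}R^v(\zeta,\xi)R^{1/v}(\zeta,\xi')W_\sL(\zeta)&=\frac{\delta_{\xi,\xi'}}{W_\sR(\xi)},\\
\sum_{\xi\in X}R^v(\zeta,\xi)R^{1/v}(\zeta',\xi)W_\sR(\xi)&=\frac{\delta_{\zeta,\zeta'}}{W_\sL(\zeta)}.
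\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
The sign in (i) is that of \cite[Section 8.1]{GW}. In Section 3.7 of the arXiv version the sum is printed with $v^{|\eta|}$, which amounts to replacing $v$ by $-v$.
\end{remark}

\section{Generating functions of $q$-Krawtchouk polynomials}\label{sec:kraw}
In this section and the next we write $W_{a,b}(\rho)=W_{a,b}(\rho;q)$, and we put
\[
\phi_{a,b}(t;\rho)=(-q^\rho t;Q)_a\,(q^{-\rho}t;Q)_b.
\]
Take $(p,c,z)=(Q,-q^{2\rho},q^{2N-\rho}t)$ in \eqref{eq:KLS}. As $(Q^{-N};Q)_n/(Q;Q)_n=(-1)^nq^{-n(N+1)}\qb Nn$, we get
\begin{equation}\label{eq:gen}
\sum_{n=0}^N\qb Nn q^{n(N-1)/2}k(n,x;\rho,N;q)\,t^n=\phi_{x,N-x}(t;\rho).
\end{equation}

\subsection{Adding a particle or a hole}
The functions $\phi_{a,b}$ and $W_{a,b}$ describe a site across which the height goes from $\rho$ to $h=\rho+a-b$. Let $N=a+b$. Both functions are products, so the following relations can be read off from the definitions. If we add a particle or a hole and keep $\rho$ fixed, then
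\begin{align}
\frac{\phi_{a+1,b}(t;\rho)}{\phi_{a,b}(t;\rho)}&=1+q^{N+h}t,&
\frac{W_{a+1,b}(\rho)}{W_{a,b}(\rho)}&=\frac{q^{-h}[N+1]\{h+1\}}{[a+1]\{\rho+a+1\}\{h\}},\label{eq:p1}\\
\frac{\phi_{a,b+1}(t;\rho)}{\phi_{a,b}(t;\rho)}&=1-q^{N-h}t,&
\frac{W_{a,b+1}(\rho)}{W_{a,b}(\rho)}&=\frac{q^{h}[N+1]\{h-1\}}{[b+1]\{\rho-b-1\}\{h\}}.\label{eq:h1}
\end{align}
If we keep $h$ fixed instead, then
\begin{align}
\frac{\phi_{a+1,b}(t;\rho-1)}{\phi_{a,b}(qt;\rho)}&=1+q^{\rho-1}t,&
\frac{W_{a+1,b}(\rho-1)}{W_{a,b}(\rho)}&=\frac{q^{1-\rho}[N+1]}{[a+1]\{\rho-b-1\}},\label{eq:p2}\\
\frac{\phi_{a,b+1}(t;\rho+1)}{\phi_{a,b}(qt;\rho)}&=1-q^{-\rho-1}t,&
\frac{W_{a,b+1}(\rho+1)}{W_{a,b}(\rho)}&=\frac{q^{1+\rho}[N+1]}{[b+1]\{\rho+a+1\}}.\label{eq:h2}
\end{align}

\subsection{A product formula}
For $t\in\R^M$ define a function $\Phi_t$ on $X$, and a product $P$, by
\[
\Phi_t(\xi)=\prod_{j=1}^M\phi_{\xi_j,N_j-\xi_j}(t_j;h^+_{j+1}(\xi)),\qquad
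P(s,t)=\prod_{j=1}^M(-s_jt_j;Q)_{N_j}.
\]
The objects $X$, $h^+$, $W_\sR$, $\Phi_t$ and $P$ also make sense when some $N_j$ are zero. We allow this in the next lemma, which is the orthogonality of the $q$-Krawtchouk polynomials in generating function form.

\begin{lemma}\label{lem:kernel}
For all $s,t\in\R^M$ we have $\langle\Phi_s,\Phi_t\rangle_{W_\sR}=P(s,t)$.
\end{lemma}
\begin{proof}
First let $M=1$, and omit $\rho$ from the notation. For $a+b=N\ge1$ and $h=\rho+a-b$ we have Pascal's rule
\begin{equation}\label{eq:pascal}
W_{a,b}=\frac{q^{-(h-1)}}{\{h-1\}}W_{a-1,b}+\frac{q^{h+1}}{\{h+1\}}W_{a,b-1},
\end{equation}
where a weight with a negative index is zero. Indeed, by \eqref{eq:p1} and \eqref{eq:h1} the right-hand side is $W_{a,b}$ times
\[
\frac{[a]\{\rho+a\}+[b]\{\rho-b\}}{[N]\{h\}}=\frac{([\rho+2a]-[\rho])+([\rho]-[\rho-2b])}{[\rho+2a]-[\rho-2b]}=1.
\]
Let $I_N=\sum_{a+b=N}W_{a,b}\phi_{a,b}(s)\phi_{a,b}(t)$, so that $I_0=1$. Inserting \eqref{eq:pascal} in $I_{N+1}$, and using \eqref{eq:p1} and \eqref{eq:h1} for $\phi$, gives the sum $I_N$ with its $(a,b)$ term multiplied by
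\[
\frac{q^{-h}(1+q^{N+h}s)(1+q^{N+h}t)+q^{h}(1-q^{N-h}s)(1-q^{N-h}t)}{\{h\}}=1+Q^Nst.
\]
Hence $I_N=(-st;Q)_N$, whatever the value of $\rho$.

For general $M$, the variable $\xi_1$ occurs only in the factors belonging to site $1$. Summing over it gives $(-s_1t_1;Q)_{N_1}$, which does not depend on $h_2^+$. We can therefore continue with $\xi_2,\dots,\xi_M$ in turn.
\end{proof}

\begin{remark}
By \eqref{eq:pascal}, $W_{a,b}(\rho)$ is the probability that a walk started at $\rho$, which steps from $h$ to $h\pm1$ with probability $q^{\mp h}/\{h\}$, makes $a$ upward steps among its first $a+b$. This walk generates the half-stationary initial data of \cite{BC}; see \cite[Section 3.5]{GW}.
\end{remark}

\section{Duality from Dirichlet forms}\label{sec:duality}
Define the $q$-Krawtchouk transform $U$ and the exponential functions $E_t$ by
\[
(Uf)(\xi)=\sum_{\eta\in X}w(\eta)K_\sR(\eta,\xi)f(\eta),\qquad
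E_t(\eta)=\prod_{j=1}^M\big(q^{S_j-1/2}t_j\big)^{\eta_j}.
\]
The $E_t$ with $t\in\R^M$ span all functions on $X$, since distinct monomials in $t$ are linearly independent. Applying \eqref{eq:gen} and \eqref{eq:binomial} on each site gives
\begin{equation}\label{eq:UE}
UE_t=\Phi_t,\qquad\langle E_s,E_t\rangle_w=P(s,t).
\end{equation}
Together with Lemma \ref{lem:kernel}, this shows that $U$ preserves inner products. We now do the same for the Dirichlet forms.

\subsection{Reversibility}
Fix a bond $(i,i+1)$. A prime on $X$, $W_\sR$, $\Phi_t$ or $P$ means that $\vec N$ is replaced by
\[
\vec N'=\vec N-\eps_i-\eps_{i+1}.
\]
The pairs of states that differ by a jump across the bond are exactly $m+\eps_i$ and $m+\eps_{i+1}$, with $m\in X'$. Given $m\in X'$, let $(a_1,b_1)$ and $(a_2,b_2)$ be its numbers of particles and holes on sites $i$ and $i+1$, relative to $\vec N'$. Let $\sigma$ and $g=\sigma+a_2-b_2$ be its heights at $i+2$ and $i+1$, also relative to $\vec N'$.

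The states $m$, $m+\eps_i$ and $m+\eps_{i+1}$ have the same height at every $j\ne i+1$. Their factors in $W_\sR$ and $\Phi_t$ can therefore differ only on sites $i$ and $i+1$, where the parameters $(a,b;\rho)$ are as follows:
\begin{equation}\label{eq:table}
\begin{array}{l|ll}
&\text{site }i&\text{site }i+1\\\hline
m&(a_1,b_1;g)&(a_2,b_2;\sigma)\\
m+\eps_i&(a_1+1,b_1;g-1)&(a_2,b_2+1;\sigma)\\
m+\eps_{i+1}&(a_1,b_1+1;g+1)&(a_2+1,b_2;\sigma)
\end{array}
\end{equation}

\begin{lemma}\label{lem:balance}
For $m\in X'$,
\begin{align*}
(wc_i^+)(m+\eps_i)&=(wc_{i+1}^-)(m+\eps_{i+1})=\gamma_i(m),\\
(W_\sR C_i^+)(m+\eps_i)&=(W_\sR C_{i+1}^-)(m+\eps_{i+1})=\Gamma_i(m),
\end{align*}
where, with $u$ still defined by $\vec N$,
\[
\gamma_i(m)=[N_i][N_{i+1}]\,q^{u(m)-2S_i+m_i-m_{i+1}}\prod_{j=1}^M\qb{N'_j}{m_j},\qquad
\Gamma_i(m)=q[N_i][N_{i+1}]\frac{W'_\sR(m)}{\{g\}^2}.
\]
\end{lemma}
\begin{proof}
The first line follows from the definitions and $[n+1]\qb N{n+1}=[N-n]\qb Nn=[N]\qb{N-1}n$. For the second line, the rates are
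\begin{align*}
C_i^+(m+\eps_i)&=[a_1+1][b_2+1]\frac{\{g-b_1-1\}\{\sigma-b_2-1\}}{\{g-1\}\{g\}},\\
C_{i+1}^-(m+\eps_{i+1})&=[b_1+1][a_2+1]\frac{\{g+a_1+1\}\{\sigma+a_2+1\}}{\{g+1\}\{g\}}.
\end{align*}
By \eqref{eq:table} and \eqref{eq:p1}--\eqref{eq:h2}, the weights satisfy
\begin{align*}
\frac{W_\sR(m+\eps_i)}{W'_\sR(m)}&=\frac{q^{1-g}[N_i]}{[a_1+1]\{g-b_1-1\}}\cdot\frac{q^{g}[N_{i+1}]\{g-1\}}{[b_2+1]\{\sigma-b_2-1\}\{g\}},\\
\frac{W_\sR(m+\eps_{i+1})}{W'_\sR(m)}&=\frac{q^{1+g}[N_i]}{[b_1+1]\{g+a_1+1\}}\cdot\frac{q^{-g}[N_{i+1}]\{g+1\}}{[a_2+1]\{\sigma+a_2+1\}\{g\}}.
\end{align*}
In both cases the rate times the ratio is $q[N_i][N_{i+1}]/\{g\}^2$.
\end{proof}

\subsection{The Dirichlet forms}
Lemma \ref{lem:balance} is detailed balance. Write $\nabla f(m)=f(m+\eps_i)-f(m+\eps_{i+1})$ and
\[
\mathcal E_i(f_1,f_2)=\sum_{m\in X'}\gamma_i(m)\nabla f_1(m)\nabla f_2(m),\qquad
\mathcal E^\sR_i(f_1,f_2)=\sum_{m\in X'}\Gamma_i(m)\nabla f_1(m)\nabla f_2(m).
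\]
Pairing each jump with its reverse gives the usual formulas
\begin{equation}\label{eq:dirichlet}
\langle Lf_1,f_2\rangle_w=-\sum_{i=1}^{M-1}\mathcal E_i(f_1,f_2),\qquad
\langle L^\sR f_1,f_2\rangle_{W_\sR}=-\sum_{i=1}^{M-1}\mathcal E^\sR_i(f_1,f_2).
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{lem:dirichlet}
Let $d(t)=t_i-q^{N_{i+1}}t_{i+1}$, and let $\hat t$ be $t$ with $t_i$ replaced by $qt_i$. Then
\[
\mathcal E^\sR_i(\Phi_s,\Phi_t)=q^{-1}[N_i][N_{i+1}]\,d(s)d(t)\,P'(\hat s,\hat t)=\mathcal E_i(E_s,E_t).
\]
\end{lemma}
\begin{proof}
Put $y=q^{-1}t_i$ and $z=q^{N_{i+1}-1}t_{i+1}$. By \eqref{eq:table} and \eqref{eq:p1}--\eqref{eq:h2},
\begin{align*}
\Phi_t(m+\eps_i)&=(1+q^gy)(1-q^{-g}z)\,\Phi'_{\hat t}(m),\\
\Phi_t(m+\eps_{i+1})&=(1-q^{-g}y)(1+q^gz)\,\Phi'_{\hat t}(m).
\end{align*}
So \eqref{eq:det} gives
\[
\nabla\Phi_t(m)=q^{-1}\{g\}\,d(t)\,\Phi'_{\hat t}(m).
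\]
The two factors $\{g\}$ coming from $\nabla\Phi_s$ and $\nabla\Phi_t$ cancel the denominator of $\Gamma_i$, and therefore
\[
\mathcal E^\sR_i(\Phi_s,\Phi_t)=q^{-1}[N_i][N_{i+1}]\,d(s)d(t)\,\langle\Phi'_{\hat s},\Phi'_{\hat t}\rangle_{W'_\sR}.
\]
The first equality now follows from Lemma \ref{lem:kernel}, applied to $\vec N'$.

For the second, note that $\nabla E_t(m)=q^{S_i-1/2}d(t)E_t(m)$. Hence
\[
\mathcal E_i(E_s,E_t)=q^{-1}[N_i][N_{i+1}]\,d(s)d(t)\sum_{m\in X'}q^{m_i-m_{i+1}}\prod_{j=1}^M\qb{N'_j}{m_j}\big(q^{N_j-1}s_jt_j\big)^{m_j}.
\]
The summand equals $\prod_j\qb{N'_j}{m_j}(q^{N'_j-1}\hat s_j\hat t_j)^{m_j}$, so the sum is $P'(\hat s,\hat t)$ by \eqref{eq:binomial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K} for the right version]
Part (i) is Lemma \ref{lem:balance}. Since the $E_t$ span all functions, Lemmas \ref{lem:kernel} and \ref{lem:dirichlet} together with \eqref{eq:UE} and \eqref{eq:dirichlet} give
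\[
\langle Uf_1,Uf_2\rangle_{W_\sR}=\langle f_1,f_2\rangle_w,\qquad
\langle L^\sR Uf_1,Uf_2\rangle_{W_\sR}=\langle Lf_1,f_2\rangle_w
\]
for all $f_1,f_2$. As $U=K_\sR^Tw$, the first identity reads $K_\sR W_\sR K_\sR^T=w^{-1}$. Thus the square matrix $K_\sR$ is invertible, and (iii) follows.

By the first identity, the right-hand side of the second is $\langle ULf_1,Uf_2\rangle_{W_\sR}$. Since $U$ is onto, $L^\sR U=UL$. Using $wL=L^Tw$, this becomes $L^\sR K_\sR^T=K_\sR^TL^T$, which is the transpose of (ii).
\end{proof}

\section{Dynamic ASEP on the reversed lattice}\label{sec:reversed}
\subsection{Reflection}
The left version needs no new computation.

\begin{proof}[Proof of Theorem \ref{thm:K} for the left version]
Apply the right version with parameters $(q^{-1},\vec N^\rev,\la)$, and reverse all states. The rates show that the two processes turn into $\ASEP(q,\vec N)$ and $\ASEP_\sL(q,\vec N,\la)$, and the measure $W_\sR$ turns into $W_\sL$. Because
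\[
u(\eta^\rev;\vec N^\rev)=-u(\eta;\vec N)-2|\eta||\vec N|,
\]
the measure $w$ turns into $q^{2|\eta||\vec N|}w(\eta)$, and $K_\sR$ turns into $q^{-|\eta||\vec N|}K_\sL(\eta,\zeta)$. These extra factors cancel in (iii). They do not affect (i) and (ii), since $L$ conserves $|\eta|$.
\end{proof}

\subsection{The $q$-Racah duality}
It remains to evaluate a 1-site scalar product.

\begin{lemma}\label{lem:racah}
For $0\le x,y\le N$,
\[
\sum_{n=0}^N(-v)^n\qb Nn k(n,y;\la,N;q^{-1})\,k(n,x;\rho,N;q)=r(y,x;\la,\rho,v,N).
\]
\end{lemma}
\begin{proof}
Both sides are rational in $v$, so we may take $v$ generic. We use the notation \eqref{eq:AB}, and put
\[
\alpha=-q^{2\la}Q^{y-N},\qquad\beta=-q^{2\la}Q,\qquad\kappa=\frac{(\beta;Q)_y}{\alpha^y(\beta/\alpha;Q)_y}.
\]
Formula \eqref{eq:Jackson} with $(p,n,b,c,z)$ replaced by $(Q,y,\alpha,\beta,Q^{n+1})$ gives
\[
k(n,y;\la,N;q^{-1})=\kappa\big(-q^{\la-(N-1)/2}\big)^n\sum_{l=0}^y\frac{(Q^{-y},\alpha;Q)_l}{(Q,\beta;Q)_l}Q^{l(n+1)}.
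\]
After inserting this, the sum over $n$ is \eqref{eq:gen} at $t=vq^{\la-N+1}Q^l$. Its value is
\[
(AQ^l;Q)_x(BQ^l;Q)_{N-x}=(A;Q)_x(B;Q)_{N-x}\frac{(AQ^x,BQ^{N-x};Q)_l}{(A,B;Q)_l}.
\]
So the left-hand side of the lemma equals
\[
\kappa\,(A;Q)_x(B;Q)_{N-x}\rphis43{Q^{-y},\alpha,AQ^x,BQ^{N-x}}{A,\beta,B}{Q,Q}.
\]
Since $\beta=\alpha Q^{N-y+1}$, we may apply \eqref{eq:Sears} with the parameters in the order shown. The constant $\kappa$ cancels. Using $A/B=-q^{2\rho}$ and $\alpha Q^{1-y}/B=\tilde A$, we obtain
\[
(A;Q)_x\,(B/\alpha;Q)_y\,\frac{(B;Q)_{N-x}}{(B;Q)_y}\rphis43{Q^{-y},\alpha,Q^{-x},-q^{2\rho}Q^{x-N}}{A,Q^{-N},\tilde A}{Q,Q}.
\]
This is \eqref{eq:r}, because
\[
(B/\alpha;Q)_y=(Q^{1-y}/\tilde A;Q)_y=\frac{v^y(\tilde A;Q)_y}{q^{y(y+\la+\rho-N)}},\qquad
\frac{(B;Q)_{N-x}}{(B;Q)_y}=\frac{(BQ^y;Q)_N}{(BQ^{N-x};Q)_{x+y}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
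In the sum in (i) the powers $q^{u(\eta)}$ cancel, and the heights do not depend on $\eta$. The sum therefore factors over the sites, and Lemma \ref{lem:racah} proves (i).

In matrix form, (i) says $R^v=K_\sL^TwD_vK_\sR$, where $D_v$ is diagonal with entries $(-v)^{|\eta|}$. This matrix commutes with $w$ and $L$, and $D_vD_{1/v}$ is the identity. Theorem \ref{thm:K} now gives
\[
L^\sL R^v=K_\sL^TL^TwD_vK_\sR=K_\sL^TwD_vLK_\sR=R^v(L^\sR)^T,
\]
which is (ii). It also gives
\begin{align*}
(R^v)^TW_\sL R^{1/v}&=K_\sR^TD_vw\,(K_\sL W_\sL K_\sL^T)\,wD_{1/v}K_\sR=K_\sR^TwK_\sR=W_\sR^{-1},\\
R^vW_\sR(R^{1/v})^T&=K_\sL^TwD_v\,(K_\sR W_\sR K_\sR^T)\,D_{1/v}wK_\sL=K_\sL^TwK_\sL=W_\sL^{-1},
\end{align*}
which is (iii).
\end{proof}

\begin{remark}
The rates and the measures are continuous at $q=1$. So are $K_\sR$, $K_\sL$ and $R^v$, by \eqref{eq:gen} and Theorem \ref{thm:main}(i). Both theorems therefore extend to $q=1$.
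\end{remark}

\appendix
\section{The weight function}
In \cite{GW} the 1-site weight is written as
\[
\frac{1+q^{4x+2\rho-2N}}{1+q^{2\rho-2N}}\cdot\frac{(-q^{2\rho-2N};Q)_x}{(-q^{2\rho+2};Q)_x}\cdot\frac{q^{-x(2\rho+1+x-2N)}}{(-q^{-2\rho};Q)_N}\cdot\frac{(Q;Q)_N}{(Q;Q)_x(Q;Q)_{N-x}}.
\]
Let $h=\rho+2x-N$. Since $1+q^{2a}=q^a\{a\}$, the four factors are
\[
\frac{q^{2x}\{h\}}{\{\rho-N\}},\qquad
q^{-x(N+1)}\frac{\prod_{l=-N}^{x-N-1}\{\rho+l\}}{\prod_{l=1}^x\{\rho+l\}},\qquad
\frac{q^{-x(2\rho+1+x-2N)+N\rho-N(N-1)/2}}{\prod_{l=1-N}^0\{\rho+l\}},\qquad
q^{x(N-x)}\qb Nx.
\]
The braces combine to $\{h\}/\prod_{l=x-N}^x\{\rho+l\}$. The exponents of $q$ add up to
\[
-\rho(2x-N)-\tfrac12(2x-N)^2+\tfrac12N=\tfrac12(\rho^2-h^2+N).
\]
Hence the product is $W_{x,N-x}(\rho;q)$ as defined in \eqref{eq:W}.

\end{document}
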